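\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\C}{\mathbb{C}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\BB}{\mathcal{B}}\newcommand{\CC}{\mathcal{C}}\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}\newcommand{\LL}{\mathcal{L}}\newcommand{\OO}{\mathcal{O}}
\newcommand{\s}{\sigma}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theointr}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem*{quest}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title{Generalized Krammer representations are not always faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Marin attached to every finite complex reflection group $W$ a representation $R$ of its braid group which extends the Krammer representation. He conjectured that $R$ is faithful whenever the reflections of $W$ are all conjugate. We disprove this conjecture: for every even $e\geq 4$, the representation $R$ of type $G(e,e,n)$ has a nontrivial kernel once $n$ is large. The same holds for all the groups $G(2e,e,n)$, including Coxeter type $B_n$, which answers in the negative his question on groups with several classes of reflections. Kernel elements are obtained from positive linear relations between matrix coefficients, and these relations come from the representation theorem for Archimedean semirings.

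\section{Introduction}

Let $W\subset\GL_n(\C)$ be a finite group generated by reflections of order $2$, and let $X$ be the complement of its reflecting hyperplanes. The groups $P=\pi_1(X)$ and $B=\pi_1(X/W)$ are the pure braid group and the braid group of $W$. Apart from the symmetric groups and finitely many exceptions, an irreducible $W$ belongs to one of the series $G(e,e,n)$ and $G(2e,e,n)$.

Bigelow \cite{BIG} and Krammer \cite{KRAM} proved that the classical braid groups are linear. Cohen and Wales \cite{CW} and Digne \cite{DIGNE} extended this to the Artin groups of finite type. In \cite{MARIN}, Marin proposed a uniform way to reach all complex braid groups. On the vector space with basis $(v_s)$ indexed by the reflections, he defined endomorphisms $t_s$, depending on $m\in\C$, by
$$t_sv_s=mv_s,\qquad t_sv_u=v_{sus}-\alpha(s,u)v_s\quad(u\neq s),$$
where $\alpha(s,u)$ counts the reflections which conjugate $s$ to $u$. If $b_s$ is an equation of the hyperplane of $s$, the form $\frac{h}{\mathrm{i}\pi}\sum t_s\,\mathrm{d}b_s/b_s$ is integrable. Its monodromy is a representation $R$ of $B$ over $K=\C((h))$, with one component $R_c$ for each conjugacy class $c$ of reflections. In types ADE it is the Krammer representation, and Marin showed that it is also generically faithful in odd dihedral types. He stated the following (\cite{MARIN}, conjecture 6.3 and the question after it).

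\begin{conj} If the reflections of $W$ form one conjugacy class and $m\notin\Q$, then $R$ is faithful.
\end{conj}

\begin{quest} For $W$ irreducible and $m\notin\Q$, is one of the components $R_c$ faithful?
\end{quest}

This conjecture is the route proposed in \cite{MARIN} to the linearity of all complex braid groups. The representation was later extended to pseudo-reflection groups by Chen \cite{CHEN}, and Neaime \cite{NEAIME} constructed matrix candidates for Krammer representations in types $G(3,3,3)$ and $G(4,4,3)$. As far as we know, the conjecture and the question have remained open. The group $G(e,e,n)$ has a single class of reflections for $n\geq3$, so our first result disproves the conjecture.

\begin{theointr}\label{th1} Let $e\geq4$ be even and $W=G(e,e,n)$. For all large enough $n$, there is an element $g\neq1$ of $P$ such that $R(g)=1$ for every $m\in\C$.
\end{theointr}

The second one gives a negative answer to the question, already for Coxeter groups.

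\begin{theointr}\label{th2} The same conclusion holds for $W=G(2e,e,n)$, for every $e\geq1$. In particular no component of $R$ is faithful in Coxeter type $B_n$ for large $n$.
\end{theointr}

The known faithfulness proofs rest on the fact that certain leading coefficients are sums of terms of the same sign. Our proof shows that, when the number of strands grows, a failure of this positivity produces a kernel. After some computations in small rank (\S2), we use the kernel of the Burau representation to add matrix coefficients of $R$ with prescribed positive weights (\S3). In the groups of theorems \ref{th1} and \ref{th2}, some braided reflection acts on the distinguished eigenvector of another one through the Hecke algebra, without fixing it. This causes a change of sign, from which we deduce that the positive combinations of matrix coefficients fill a whole ring (\S4). Hence there are two intersecting arcs whose pairing vanishes, and they yield a commutator in the kernel (\S5).

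This last step is the one used by Moody \cite{MOODY}, Long and Paton \cite{LP} and Bigelow \cite{BIGBUR} for the Burau representation. The computations of \S2 are of a kind familiar from cyclotomic Birman--Murakami--Wenzl algebras \cite{HO}, and lemma \ref{jorg} plays the role of J{\o}rgensen's inequality \cite{JORG} for discrete groups.

We obtain no explicit bound on $n$, and the conjecture stays open for $G(e,e,n)$ with $e$ odd. Our theorems do not decide whether the braid groups of type $G(e,e,n)$ are linear. Those of type $G(2e,e,n)$ are linear (see \cite{MARIN}, \S7), although $R$ fails to show it.

\section{The representation of the annular braid group}

\subsection{Definitions and general facts}

We treat both theorems at once. Let $W=G(2\ell,p,n)$ with $p\in\{\ell,2\ell\}$ and $(\ell,p)\neq(1,2)$. The integer $n$ is always taken large enough for the construction at hand.

Let $X^*\subset X$ be the set of points with nonzero coordinates. The map $z\mapsto\{z_i^{2\ell}\}$ identifies $X^*/G(2\ell,1,n)$ with the space of configurations of $n$ points in $\C^*$. Its fundamental group $\hat B$ is the group of compactly supported mapping classes of the plane with $n$ marked points and a fixed \emph{pole}. It has standard generators $\tau,\s_1,\dots,\s_{n-1}$, with $\tau\s_1\tau\s_1=\s_1\tau\s_1\tau$. Marin's form is equivariant under $G(2\ell,1,n)$, so its monodromy is a representation of $\hat B$. On $\pi_1(X^*)$ this is the composite of $\pi_1(X^*)\to P$ and $R$.

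An \emph{arc} is an embedded arc joining two marked points and avoiding the other ones and the pole. We write $\s_\gamma$ for the half twist along $\gamma$, and $\gamma_i$ for the arc of $\s_i$. A disc is \emph{plain} if it does not contain the pole. The group of braids supported in a small neighbourhood of a disc $D$ is denoted $\BB_D$.

We fix $m$ outside a countable set, so that the following hold: $m\notin\Q$; the statements of \cite{MARIN} which are valid for almost all $m$ hold for all the groups we meet; and an element of $P$ killed by $R$ for this $m$ is killed for every $m$. The last condition can be met because $P$ is countable and the coefficient of each power of $h$ in $R(g)$ is polynomial in $m$.

Let $V$ be the component spanned by the non-diagonal reflections, and put
$$q=\exp h,\qquad Q=q^{-2},\qquad T=q^{m-1},\qquad \kappa=\begin{cases}1&\text{if }p=2\ell,\\ Q&\text{if }p=\ell.\end{cases}$$
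The elements $Q,T$ are algebraically independent. We divide the action of each $\s_i$ by $q$ and, if $p=\ell$, that of $\tau$ by $q^{1/\ell}$. This does not affect commutators. We use the same letter for a braid and for its action on $V$. We need the following facts from \cite{MARIN} (propositions 2.3, 2.4, 4.7, theorems 2.9, 6.1, 6.2 and \S6.1).

\begin{enumerate}
\item[(M1)] Modulo $h$, the group $\hat B$ permutes the $v_s$. Each $\s_\gamma$ is diagonalizable with eigenvalues $T,1,-Q$, and $T$ is simple. Moreover $(\tau^\ell-1)(\tau^\ell+\kappa)=0$. Indeed $\tau^{2\ell}$ is a contractible loop in $X$ if $p=2\ell$, and $\tau^\ell$ is a braided reflection from the other class if $p=\ell$.
\item[(M2)] The group $\hat B$ preserves a nondegenerate form which is Hermitian for the involution $h\mapsto-h$. We write $\bar x$ for this involution and $N(x)=x\bar x$.
\item[(M3)] Let $D,D'$ be disjoint plain discs, $D'$ possibly empty. As a representation of $\BB_D\times\BB_{D'}$ we have $V=V_D\oplus V_{D'}\oplus H$. Here $V_D,V_{D'}$ are Marin's representations of type $A$, and $H$ is the Hecke algebra representation which deforms the permutation action on the remaining reflections. There is a similar decomposition of $V_D$ under a smaller disc.
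\item[(M4)] The module $V_D$ is the Krammer representation with parameters $Q$ and $t=T/Q^2$. It is faithful, and its image is Zariski-dense in $\GL(V_D)$ up to scalars.
\end{enumerate}
Proposition 4.7 of \cite{MARIN} is stated for maximal parabolic subgroups, but its proof applies to all of them. Call $k-\lambda_1$ the depth of a partition $\lambda$ of $k$. A reflection involves at most two coordinates, so the constituents $\lambda\boxtimes\mu$ of $H$ have total depth at most $2$. Depth $0$ is the trivial representation and depth $1$ is the reduced Burau representation.

The operator $E_\gamma=(\s_\gamma-1)(\s_\gamma+Q)$ has rank $1$, and
\begin{equation}\label{skein}
\s_\gamma-Q\s_\gamma^{-1}=1-Q+T^{-1}E_\gamma,\qquad \tr E_\gamma=(T-1)(T+Q).
\end{equation}
If $s$ is the reflection under $\s_\gamma$, then $\s_\gamma^2\equiv1+2h(t_s-1)$ and so $E_\gamma\equiv2h(t_s-s)$ modulo $h^2$. Hence the image of $E_{\gamma_1}$ is spanned by a vector $x_1$ congruent to $v_s$ modulo $h$. For each arc $\gamma$ we choose $x_\gamma\in\hat Bx_1$ and a linear form $\phi_\gamma$ such that $E_\gamma v=\phi_\gamma(v)x_\gamma$. We abbreviate these to $E_i,x_i,\phi_i$ for $\gamma=\gamma_i$, with the choice $x_{i+1}=\s_i\s_{i+1}x_i$.

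By (M2), $\phi_\gamma$ is proportional to the Hermitian product with $x_\gamma$. Thus $\phi_\beta(gx_\gamma)=0$ if and only if $\phi_\gamma(g^{-1}x_\beta)=0$. The space $V_D$ is spanned by the $x_\gamma$ with $\gamma\subset D$, and the corresponding $\phi_\gamma$ vanish on its complement in (M3).

\begin{lemma}\label{disj} If a disc $D$ is disjoint from $\gamma$, then $\BB_D$ fixes $x_\gamma$ and $\phi_\gamma$. In particular $\phi_\beta(x_\gamma)=0$ for disjoint arcs.
\end{lemma}
\begin{proof}
The group $\BB_D$ is generated by half twists and possibly a conjugate of $\tau$. Each generator commutes with $E_\gamma$, so it multiplies $x_\gamma$ by one of its eigenvalues, which is congruent to $1$ modulo $h$. By (M1) this eigenvalue is $1$, or $T$ in the case of a half twist $\s_\beta$. The latter is impossible since $x_\beta$ and $x_\gamma$ are independent modulo $h$.
\end{proof}

\subsection{Computations in small rank}

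\begin{lemma}\label{A2} We have $\s_{i+1}\s_ix_{i+1}=Q^2x_i$, and
$$\phi_i(x_{i+1})=(Q-1)QT,\qquad\phi_{i+1}(x_i)=(Q-1)T/Q.$$
Hence $\tr(E_\beta E_\gamma)=(Q-1)^2T^2$ if $\beta\cap\gamma$ consists of one common endpoint.
\end{lemma}
\begin{proof}
Take $i=1$. On the $3$-dimensional module spanned by the arcs between the first three points, $\s_1$ has determinant $-QT$. So the full twist $\s_2\s_1^2\s_2\s_1^2$ acts by the cube root of $(QT)^6$ congruent to $1$, namely $Q^2T^2$. This gives the first formula. Thus $\s_2x_1=\s_1^{-1}x_2$ and $\s_2^{-1}x_1=Q^{-2}\s_1x_2$, whence
$$(\s_2-Q\s_2^{-1})x_1=-Q^{-1}(\s_1-Q\s_1^{-1})x_2.$$
Expand both sides by \eqref{skein} and compare the coefficients of $x_1$ and $x_2$.
\end{proof}

The element $z=\s_1\tau\s_1\tau$ commutes with $\s_1$ and $\tau$. So it acts on all the vectors $w_k=\tau^kx_1$ by one scalar $Z\equiv1$ modulo $h$. We put
$$\Lambda_0=\Q[Q^{\pm1},T^{\pm1}],\qquad\Lambda=\Lambda_0[Z^{\pm1}],\qquad L=\sum_k\Lambda w_k.$$
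Since $\tau$ fixes $\phi_2$, we have $\phi_2(w_k)=\phi_2(x_1)$ for all $k$.

\begin{lemma}\label{dihedral} The module $L$ is stable under $\tau^{\pm1}$ and $\s_1^{\pm1}$, and $\phi_1(L)\subset\Lambda$. We have $Z^\ell=\kappa TQ^{\ell-1}$. If $\ell\geq2$, then $\phi_1(w_1)=\phi_1(w_{-1})=0$.
\end{lemma}
\begin{proof}
Let $y=Z/Q$ and $\omega_k=\phi_1(w_k)$. From $\s_1\tau=z\tau^{-1}\s_1^{-1}$ and \eqref{skein} we get by induction
\begin{equation}\label{rec}
\tau^k\s_1w_k=y^kTw_0+\sum_{0\leq i<k}y^{k-i}\big((Q-1)w_{2i}-T^{-1}\omega_iw_i\big).
\end{equation}
The vectors $w_0,\dots,w_{2\ell-1}$ are independent modulo $h$, and $w_{k+2\ell}=(1-\kappa)w_{k+\ell}+\kappa w_k$. Applying $\tau^{2\ell}\s_1$ to this relation for $k=0$, and using it again to simplify, we find
\begin{multline*}
y^{2\ell}Tw_0+(Q-1)\sum_{i<\ell}(y^{2\ell-i}+\kappa y^{\ell-i})w_{2i}-T^{-1}\sum_{i<2\ell}y^{2\ell-i}\omega_iw_i\\
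=\kappa^2Tw_0+(1-\kappa)\Big((y^\ell+\kappa)Tw_\ell-T^{-1}\sum_{i<\ell}y^{\ell-i}\omega_iw_{\ell+i}\Big).
\end{multline*}
The coefficients of $w_1,\dots,w_{2\ell-1}$ show successively that $\omega_i\in\Lambda$, and that $\omega_1=0$ if $\ell\geq2$. In that case $\omega_{-1}=0$ by (M2). The stability of $L$ follows from \eqref{rec} and \eqref{skein}. As $\omega_0=(T-1)(T+Q)$, the coefficient of $w_0$ gives $(Qy^\ell-\kappa T)(y^\ell+\kappa T)=0$. The second factor is nonzero modulo $h$.
\end{proof}

\subsection{Integrality}

\begin{lemma}\label{integral} For $g\in\hat B$, the scalar $\phi_1(gx_1)$ lies in $\Lambda$, and does not change when $n$ increases. It lies in $\Lambda_0$ if $g$ is a word in the $\s_i^{\pm1}$. In particular $\phi_\beta(gx_\gamma)\in\Lambda$ for all arcs $\beta,\gamma$.
\end{lemma}
\begin{proof}
For $i<j$ let $b_{ij}=(\s_{i-1}\cdots\s_1)(\s_{j-1}\cdots\s_2)$, and let $L'=\sum b_{ij}L$. Note that $x_k=b_{k,k+1}x_1$, and that $\s_l$ fixes $L$ pointwise for $l\geq3$. We show that $\s_kb_{ij}v\in L'$ and $E_kb_{ij}v\in\Lambda x_k$ for $v\in L$. Let $I=\{k,k+1\}\cap\{i,j\}$.

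If $I$ has $0$ or $2$ elements, then $\s_kb_{ij}=b_{ij}\s_l$ with $l\geq3$ or $l=1$, and both claims are clear.

If $I=\{k\}$, then $\s_kb_{ij}$ is again one of the $b_{i'j'}$. Suppose $j=k$. The braid $(\s_{k-1}\cdots\s_2)(\s_k\cdots\s_3)$ conjugates $\s_2$ to $\s_k$ and maps $x_2$ to $x_k$. Therefore $E_kb_{ik}v=\phi_2(v)x_k$. Suppose $i=k$. Then $E_k\s_{k+1}=\s_{k+1}\s_kE_{k+1}\s_k^{-1}$, the previous formula and lemma \ref{A2} give $E_kb_{kj}v=Q^2\phi_2(\s_1^{-1}v)x_k$.

If $I=\{k+1\}$, then $b_{ij}=\s_kb_{i'j'}$ with $b_{i'j'}$ of the previous kind. We conclude by $E_k\s_k=TE_k$ and $\s_k^2=(1-Q)\s_k+Q+E_k$.

It remains to see that $\tau L'\subset L'$. The element $\tau$ commutes with $b_{1j}$. For $i\geq2$ we have $b_{ij}=b\,\s_1\s_2$ with $b$ commuting with $\tau$. Now $Y=\s_2\s_1\tau\s_1\s_2$ commutes with $\tau$, and $Yx_1=Q^2x_1$ by lemma \ref{A2}. Thus $\tau\s_1\s_2v=\s_1^{-1}\s_2^{-1}Yv=Q^2\s_1^{-1}\s_2^{-1}v\in L'$.

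None of these rules involves $n$. For the assertion on $\Lambda_0$, replace $L$ by $\Lambda_0x_1$.
\end{proof}

\section{Adding matrix coefficients}

\subsection{Junctions}

A \emph{junction} consists of a disc $G$, a marked point on its boundary, and two arcs $\gamma,\gamma'$ which start at this point and are otherwise disjoint from $G$ and from each other. We prescribe the cyclic order by the following model: $G$ contains the points $1,\dots,k$, with or without the pole, $\gamma=\s_{k+1}\gamma_k$ and $\gamma'=\gamma_k$. Pictures are oriented so that $\gamma$ comes from the left, $\gamma'$ leaves to the right and $G$ lies below. For $g\in\BB_G$ we put
$$\theta(g)=\phi_{\gamma'}(gx_\gamma)/\phi_{\gamma'}(x_\gamma).$$
We call $\theta(g)$ a \emph{value}, and a \emph{plain value} if $G$ is plain. We also extend $\theta$ linearly to the group algebra.

In the model the denominator is $\phi_k(\s_k^{-1}x_{k+1})=(Q-1)Q$. So values lie in $\Lambda[(Q-1)^{-1}]$, and plain values lie in $\Lambda_0[(Q-1)^{-1}]$. Let $\s=\s_{k-1}$ and $E=E_{k-1}$. The arcs $\s^{-1}\gamma$ and $\gamma'$ are disjoint, so $\theta(\s^{-1})=0$. Lemma \ref{A2} gives $\theta(E)=(Q-1)T^2/Q$. By \eqref{skein} it follows that
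\begin{equation}\label{values}
\theta(\s)=F:=\frac{(Q-1)(T-Q)}{Q},\qquad\theta(\s^{-2})=Q^{-2},\qquad\theta(\s^{-3})=\frac{F}{Q^2T}.
\end{equation}
By (M2) we have
\begin{equation}\label{norm}
\tr(E_{\gamma'}gE_\gamma g^{-1})=N(\theta(g))\,(Q-1)^2T^2.
\end{equation}
The arc $\s\gamma$ crosses $\gamma'$ once. So $\tr(E_\beta E_{\beta'})=N(F)(Q-1)^2T^2$ for any two arcs with four distinct endpoints which cross once.

We shall often use the following consequence of (M3). If $M$ is a plain disc and $M^\circ\subset M$ is a disc containing all its marked points but one, then the $\BB_{M^\circ}$-invariants form a line in $V_M$, and also in its dual.

\begin{lemma}\label{junction}
\begin{enumerate}
\item The product of a value and a plain value is a value, and it is plain if both are.
\item Let $G$ be a plain disc, and let $\beta,\beta'$ be disjoint arcs, each crossing $\partial G$ exactly once. Then there is $c\neq0$ such that $c\,\phi_{\beta'}(gx_\beta)$ is a plain value for all $g\in\BB_G$.
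\end{enumerate}
\end{lemma}
\begin{proof}
(1) Attach $G$ and a plain disc $G'$ at the same point, in the cyclic order $\gamma,G,G',\gamma'$. Let $M$ be a plain disc which contains $G'\cup\gamma'$ and meets $G\cup\gamma$ only at that point, and let $M^\circ$ omit that point. For $g\in\BB_G$, both $gx_\gamma$ and $x_\gamma$ are fixed by $\BB_{M^\circ}$. So their projections to $V_M$ are proportional, and the ratio is $\theta(g)$. Thus $\theta(g'g)=\theta(g')\theta(g)$ for $g'\in\BB_{G'}$.

(2) There are $a,b\in\BB_G$ such that $a\beta$ and $b\beta'$ are the arcs of a junction whose disc contains all the marked points of $G$. Then $\phi_{\beta'}(gx_\beta)$ is a fixed nonzero multiple of $\theta(bga^{-1})$.
\end{proof}

\subsection{Ports}

A \emph{port} consists of discs $M^\circ\subset M$ as above, together with an arc $\gamma\subset M$ which crosses $\partial M^\circ$ once and ends at the remaining marked point, called the \emph{terminal}. A vector of $V$, or a linear form on $V$, is \emph{external} if it is fixed by $\BB_{M^\circ}$.

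Let $\mathcal N_M\subset\BB_M$ be the kernel of the Burau representation. It consists of pure braids. If $M$ has at least $5$ marked points, it is nontrivial \cite{BIGBUR} and meets the centre trivially. By (M4), the Zariski closure of its image in $\GL(V_M)$ then contains $\mathrm{SL}(V_M)$.

\begin{lemma}\label{port} Let $u\in\mathcal N_M$.
\begin{enumerate}
\item There are $\xi\in V_M$, a linear form $\eta$ and a scalar $\nu(u)$ such that, for all external $v$ and $f$,
$$(u-1)v=\phi_\gamma(v)\xi,\qquad f\circ(u-1)=f(x_\gamma)\eta,\qquad f(\xi)=\nu(u)f(x_\gamma).$$
In particular $f((u-1)v)=\nu(u)f(E_\gamma v)$.
\item If $D$ is a plain disc disjoint from $M$ and $b\in\BB_D$, then $b(u-1)=(u-1)b=u-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
An external vector has no component in the Hecke constituents of depth $2$, because these have no $\BB_{M^\circ}$-invariants. The braid $u$ acts trivially on the other Hecke constituents. So only the projection of $v$ to $V_M$ matters, and it lies on the invariant line. The form $\phi_\gamma$ is nonzero on this line, as one sees by taking $v=x_\beta$ for an arc $\beta$ which meets $M$ only at the terminal. The same argument applies to linear forms, which proves (1). By (M3), $u-1$ vanishes outside $V_M$ and the constituents $\lambda\boxtimes\mu$ with $\lambda$ of depth $2$. On these $\BB_D$ acts trivially, which proves (2).
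\end{proof}

For any arc $\beta$ disjoint from $M^\circ$ we get
\begin{equation}\label{nu}
\tr(E_\beta(u-1))=\nu(u)\,\tr(E_\beta E_\gamma).
\end{equation}
Hence $(Q-1)^2\nu(u)\in\Lambda_0$. This Laurent polynomial is divisible by $T-Q^2$. Indeed the left side of \eqref{nu} is a trace in the Krammer representation, which for $t=1$ is the symmetric square of the Burau representation (\cite{KRAM0}, \S3). By Zariski density there exists $u$ with $\nu(u)\neq0$, and then $\nu(u^{-1})\neq0$ by (M2).

Let $S_0$ be the set of quotients of nonempty sums of norms $N(\vartheta)$ of nonzero plain values. Such a sum is nonzero, being positive at a generic point of the torus $|Q|=|T|=1$. So $S_0$ is stable under sums, products and quotients.

\begin{lemma}\label{weights} If $\nu(u)$ occurs for some port and $\vartheta$ is a plain value, then $N(\vartheta)\nu(u)$ occurs for some port. For all $s_1,\dots,s_r\in S_0$, there is $c\neq0$ such that each $cs_i$ occurs.
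\end{lemma}
\begin{proof}
Form a plain junction $(G,\gamma,\gamma')$ at the terminal, with $G\cup\gamma'$ otherwise disjoint from $M$, and let $\vartheta=\theta(g)$. Then $M\cup G$ lies in a port with the same terminal, for which $x_{\gamma'}$ is external. The vector $g^{-1}x_{\gamma'}$ is external for $M$. By \eqref{nu} and \eqref{norm}, $\nu(gug^{-1})=N(\vartheta)\nu(u)$.

Next take disjoint ports with elements $u_1,\dots,u_k$, and an arc $\beta$ which crosses the arc of each port once and avoids the discs $M^\circ$. Lemma \ref{port} gives
$$\tr(E_\beta(u_1\cdots u_k-1))=N(F)(Q-1)^2T^2\sum\nu(u_i).$$
Enclose these ports and one end of $\beta$ in a plain disc whose boundary $\beta$ crosses once. This is a port whose terminal is that end, with $M^\circ$ the complement of a neighbourhood of $\beta$. For it, $\nu(u_1\cdots u_k)=N(F)\sum\nu(u_i)$. It remains to clear the denominators of the $s_i$.
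\end{proof}

\begin{lemma}\label{jorg} If $\nu(u_1)$ and $\nu(u_2)$ are nonzero, then $(Q-1)^2T^2\nu(u_1)\nu(u_2^{-1})-1$ is a quotient of two plain values.
\end{lemma}
\begin{proof}
Place the ports so that they meet only at a common terminal, and call their arcs $\delta_1,\delta_2$. Choose disjoint arcs $\beta_1,\beta_2$ such that $\beta_i$ crosses $\delta_i$ once and avoids both $M_i^\circ$ and the other port. Rescale $x=x_{\beta_1}$ and $f=\phi_{\beta_2}$ so that $\phi_{\delta_1}(x)=f(x_{\delta_2})=1$. Let $\xi_i^\pm,\nu_i^\pm$ be attached to $u_i^{\pm1}$, so that $u_i\xi_i^-=-\xi_i^+$. Put $a=\phi_{\delta_2}(x_{\delta_1})$ and $b=\phi_{\delta_1}(x_{\delta_2})$. Each $\xi_i^\pm$ is external for the other port, so lemma \ref{port} gives successively
\begin{align*}
u_2^{-1}u_1^{-1}x&=x+\xi_1^-+a\nu_1^-\xi_2^-,\\
u_1u_2^{-1}u_1^{-1}x&=x+a\nu_1^-(\xi_2^-+b\nu_2^-\xi_1^+),\\
f(u_2u_1u_2^{-1}u_1^{-1}x)&=a\nu_1^-\nu_2^+(ab\,\nu_1^+\nu_2^--1).
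\end{align*}
On the other hand $f(u_2u_1^{-1}x)=a\nu_1^-\nu_2^+\neq0$, and $ab=(Q-1)^2T^2$. We conclude by lemma \ref{junction} (2).
\end{proof}

\subsection{Ladders}

Draw two long vertical arcs $\alpha,\alpha'$ at abscissae $-2$ and $2$. They bound a middle strip, at the bottom of which we place the pole. For $1\leq i\leq r$, the $i$-th \emph{rung} consists of the following data.
\begin{itemize}
\item Horizontal arcs $\delta_i$ from $(-3,i)$ to $a_i=(-1,i)$ and $\delta_i'$ from $b_i=(1,i)$ to $(3,i)$, and the half twist $\pi_i$ along the segment $[a_i,b_i]$.
\item A thin port with arc $\delta_i$ and terminal $a_i$, whose other marked points lie to the left of $\alpha$, and an element $u_i$ of its Burau kernel. Symmetrically, a port with arc $\delta_i'$ and terminal $b_i$, and an element $u_i'$.
\item A disc $G_i$ in the middle strip which forms a junction at $b_i$ with $\pi_i\delta_i$ and $\delta_i'$, and an element $g_i\in\BB_{G_i}$. We require $G_i$ to be disjoint from $\delta_j$ and $\delta_j'$ for $j\neq i$.
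\end{itemize}
The discs $G_i$ may overlap one another and cross the segments $[a_j,b_j]$. Let $k_i$ be the number of marked points of the middle strip which lie below the path $\pi_i\delta_i\cup\delta_i'$. We put
$$g=(g_r\pi_r)\cdots(g_1\pi_1),\qquad\Phi=u_1'\cdots u_r'\;g\;u_1\cdots u_r.$$

\begin{prop}\label{ladder} We have
$$\phi_{\alpha'}(\Phi x_\alpha)=\sum_{i\leq j}\nu(u_i)\nu(u_j')M_{ij},\qquad M_{ii}=c\,Q^{2k_i}\theta(g_i).$$
The $M_{ij}$ lie in $\Lambda$ and do not depend on the ports, and $c$ divides a power of $N(F)$ in $\Lambda$. If the sets $G_i\cup[a_i,b_i]$ are pairwise disjoint, then $M_{ij}=0$ for $i\neq j$.
\end{prop}
\begin{proof}
By lemma \ref{port} (2), $u_1\cdots u_r=1+\sum(u_i-1)$, and similarly for the $u_j'$. The vector $x_\alpha$ is fixed by $g$ and the $u_j'$, the form $\phi_{\alpha'}$ is fixed by $g$ and the $u_i$, and $\phi_{\alpha'}(x_\alpha)=0$. So only the terms $\phi_{\alpha'}((u_j'-1)g(u_i-1)x_\alpha)$ remain. By lemma \ref{port} (1), such a term equals $\nu(u_i)\nu(u_j')M_{ij}$ with
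$$M_{ij}=\phi_{\alpha'}(E_{\delta_j'}\,g\,E_{\delta_i}x_\alpha)\in\Lambda.$$

For $l\neq i$, the braid $g_l\pi_l$ fixes $x_{\delta_i}$ and $\phi_{\delta_i'}$. If $j<i$, the factors of $g$ with $l<i$ fix $x_{\delta_i}$ and the others fix $\phi_{\delta_j'}$, so $M_{ij}=0$. If the supports are disjoint, the factors commute and this applies whenever $j\neq i$. For $j=i$ we get $M_{ii}=c_i\theta(g_i)$, where $c_i=\phi_{\alpha'}(E_{\delta_i'}E_{\pi_i\delta_i}x_\alpha)$.

Braids supported to the left of $\alpha$, in the middle strip, or to the right of $\alpha'$ fix $x_\alpha$ and $\phi_{\alpha'}$. They act transitively on the paths with a given number $k_i$, so $c_i$ depends only on $k_i$. Let $\s$ exchange $b_i$ with a point just below the path. Replacing $\pi_i\delta_i$ by $\s^{-2}\pi_i\delta_i$ makes the path pass under this point, and multiplies $c_i$ by $Q^{-2}$, by \eqref{values}. Hence $c_i=cQ^{2k_i}$. Finally $c_i$ is a product of three pairings $\phi_\beta(x_{\beta'})$. Each of them divides $\tr(E_\beta E_{\beta'})$, which divides $N(F)^2$.
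\end{proof}

Now prolong $\alpha$ and $\alpha'$ upwards into disjoint ports $M,M'$, each with at least $5$ marked points, whose terminals are the lower ends of $\alpha,\alpha'$.

\begin{prop}\label{criterion} There are $u\in\mathcal N_M$ and $u'\in\mathcal N_{M'}$, independent of the rungs, such that $\Phi u\Phi^{-1}$ and $u'$ commute on $V$ if and only if $\phi_{\alpha'}(\Phi x_\alpha)=0$.
\end{prop}
\begin{proof}
The braid $\Phi$ commutes with $\BB_{M^\circ}$ and $\BB_{M'^\circ}$. So $\Phi x_\alpha$ is external for $M'$. For any linear form $f$, the form $f\circ(u'-1)\Phi$ is external for $M$ by lemma \ref{port} (2). With the notation of that lemma, it follows that
$$(u'-1)\Phi(u-1)v=\phi_{\alpha'}(\Phi x_\alpha)\,\eta(v)\,\xi'\qquad(v\in V).$$
Likewise $(u-1)\Phi^{-1}(u'-1)$ is a multiple of $\phi_\alpha(\Phi^{-1}x_{\alpha'})$. If $\phi_{\alpha'}(\Phi x_\alpha)=0$, both operators vanish and the two elements commute.

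For the converse, fix an arc $\beta\subset M^\circ$. By Zariski density we can choose $u,u'$ with $\eta(x_\beta)\neq0$ and $\xi'\neq0$. Both $u'$ and $\Phi$ fix $x_\beta$. So $(\Phi u\Phi^{-1}-1)(u'-1)$ kills $x_\beta$, while the product in the other order maps it to $\phi_{\alpha'}(\Phi x_\alpha)\eta(x_\beta)\xi'$.
\end{proof}

\section{The cone of values}

\subsection{Statement and first reduction}

Let $\FF$ be the ring $S_0-S_0$, and let $\EE\subset K$ be the ring generated by $\FF$ and $\Lambda$. Since $N(F)$ is invertible in $\EE$, so is $Q-1$. Hence all values lie in $\EE$, and nonzero plain values are units of $\EE$. Recall that $t=T/Q^2$, and note that
\begin{equation}\label{odd}
Q(1+t)=T+1-F.
\end{equation}

\begin{lemma}\label{finite} The ring $\EE$ is a finitely generated $\FF$-module, and $1+t$ is a unit of $\EE$.
\end{lemma}
\begin{proof}
Let $b,j\geq0$. Consider a ladder with two rungs, equal ports and disjoint plain supports. By \eqref{values} and lemma \ref{junction} (1), we can take $\theta(g_1)=F^b$ and $\theta(g_2)=(F/Q^2T)^b$, where $G_2$ has $b$ marked points besides $b_2$, all between the rungs. Put $j$ further points between the rungs. Then $k_2-k_1=2+b+j$, so $M_{22}/M_{11}=Q^{4+2j}T^{-b}$. Compare this ladder with the one where $u_2$ is replaced by $1$. By lemma \ref{junction} (2), $1+Q^{4+2j}T^{-b}$ is a quotient of nonzero plain values.

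In particular $1+Q^4$ and $1+t^{-3}$ are units of $\EE$, and their norms lie in $S_0$. So $1+t$ is a unit, and $Q^4+Q^{-4}$ and $t^3+t^{-3}$ lie in $\FF$. It follows that $Q^{\pm1}$, $T^{\pm1}$ and $Z^{\pm1}$ are integral over $\FF$.
\end{proof}

The aim of this section is the following.

\begin{prop}\label{cone} Every element of $\EE$ is a linear combination of values with coefficients in $S_0\cup\{0\}$.
\end{prop}

Let $\CC_0$ be the set of these combinations. It is stable under multiplication by plain values. We first show that it is enough to prove the following.
\begin{center}
$(*)$\quad For each value $\theta$, there is a plain value $\vartheta\neq0$ such that $-\vartheta\theta\in\CC_0$.
\end{center}
Indeed, let $\LL$ be the $\FF$-span of the plain values. It is a subring over which $\EE$ is integral, so an element of $\LL$ which is a unit of $\EE$ is a unit of $\LL$. By \eqref{values}, \eqref{odd} and lemma \ref{finite}, $\LL$ contains $Q^{\pm2}$, $T^{\pm1}$ and $Q$. If $(*)$ holds, then $\CC_0$ contains $\LL\vartheta\theta=\LL\theta$ for every value $\theta$, so it is the $\LL$-span of all values. For the junction on the pole and the points $1,2$, we have $\theta(z^iE_1)=Z^i(Q-1)T^2/Q$. Hence this span is $\LL[Z^{\pm1}]=\EE$.

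Consider the nonempty sums $\sum s_i\vartheta_i$, with $s_i\in S_0$ and $\vartheta_i$ nonzero plain values. If one of them vanishes, then $(*)$ is clear. So we assume that none does. Their quotients form a set $S\subset K\setminus\{0\}$ which is stable under sums, products and quotients. By \eqref{values} it contains $F$, $Q^2$ and $T$.

Let $\CC$ be the set of combinations of values with coefficients in $S\cup\{0\}$. It now suffices to prove that $-\theta\in\CC$ for every value $\theta$. For then $-(\sum s_i\vartheta_i)\theta\in\CC_0$ for some sum, and adding the terms $s_i\vartheta_i\theta$ with $i>1$ gives $(*)$.

\subsection{Characters}

For $x\in K$ and $s\in S$, write $x\preceq s$ if both $s+x$ and $s-x$ lie in $S\cup\{0\}$. Such relations can be added and multiplied. Put
$$\Theta=2+Q^2+Q^{-2}+T+T^{-1}.$$
Let $A$ be the ring of elements $\preceq k$ for some integer $k$, and $\OO$ the ring of elements $\preceq\Theta^k$ for some $k$. We have $A\subset\OO\subset S-S$. We use the representation theorem of Krivine, Kadison and Dubois (\cite{KRIVINE,DUBOIS}, see also \cite{BSS}).

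\begin{theo}\label{KD} Let $A$ be a commutative $\Q$-algebra. Let $A^+\subset A$ contain $\Q_{\geq0}$ but not $-1$, and be stable under sums and products. Assume that for each $a\in A$ there is an integer $k$ with $k+a\in A^+$. Then the ring morphisms $\chi:A\to\R$ which are nonnegative on $A^+$ form a nonempty compact space. If $\chi(a)>0$ for all of them, then $a\in A^+$.
\end{theo}

We apply it with $A^+=A\cap(S\cup\{0\})$, and call these morphisms \emph{characters}. For $s\in S$ we have $(1+s)^{-1}\in A$, which defines $\chi(s)\in[0,\infty]$. This extension is additive, and multiplicative except for products $0\cdot\infty$. We say that $s\leq s'$ \emph{at} $\chi$ if $\chi(s/s')\leq1$. This is a total preorder on $S$ which is compatible with sums and products. We write $\|s\|$ for the larger of $s$ and $s^{-1}$ at $\chi$.

If $\chi(s/s')<1$ for all $\chi$, then $s'-s\in S$. This is theorem \ref{KD} applied to $(s'-s)/(s'+s)$. If $\chi(\Theta)$ is finite, then $\chi$ extends to a ring morphism $\OO\to\R$.

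\begin{lemma}\label{units} The ring $\OO$ contains $\Lambda_0$, and $Q-1$, $T-Q$, $T-Q^2$ and $T+Q^2$ are units of $\OO$.
\end{lemma}
\begin{proof}
Clearly $Q^{\pm2},T^{\pm1}\in\OO$. By \eqref{odd} we have $F^2+(T+1)^2=2(T+1)F+Q^2(1+t)^2$. So $F^2\leq2\Theta F+\Theta^3$ at every character, which gives $F\preceq\Theta^4$. Since $(1+t)^{-1}\preceq1$, equation \eqref{odd} now shows that $Q\in\OO$. Also $(T+Q^2)^{-1}\preceq T^{-1}$.

Choose $u$ with $\nu(u)\neq0$, and put $J=(Q-1)^2T^2N(F)^2\nu(u)\nu(u^{-1})$. This element of $\Lambda_0$ is divisible by $Q-1$, $T-Q$ and $T-Q^2$. By lemmas \ref{weights} and \ref{jorg}, $J-1\in S\cup\{0\}$. Hence $J^{-1}\preceq1$.
\end{proof}

For any half twist $\s$ with operator $E$, and any integer $k$, interpolation at the eigenvalues gives
\begin{equation}\label{power}
\s^k=1+b_k(\s-1)+c_kE,\qquad b_k=\frac{1-(-Q)^k}{1+Q},\qquad c_k=\frac{T^k-1-(T-1)b_k}{(T-1)(T+Q)}.
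\end{equation}
For even $k\neq0$, the Laurent polynomials $b_k$ and $c_k$ are sums of at most $k^2$ monomials $\pm T^aQ^b$ with $|a|+|b|\leq|k|+1$. Moreover $\pm b_k/(1-Q)$ is a sum of $|k|/2$ consecutive even powers of $Q$, going from $1$ to $Q^{k-2}$ if $k>0$ and from $Q^k$ to $Q^{-2}$ if $k<0$. Below, $O(s)$ denotes an element $\preceq\Theta^ds$, where $d$ does not depend on $k$.

\begin{lemma}\label{slope} There is a rational $\varepsilon>0$ such that, at every character, $\|Q^2\|^7\leq\|T\|^8$ and $\|T\|\geq1+\varepsilon$.
\end{lemma}
\begin{proof}
Use the plain junction on the points $1,\dots,6$, and let $D$ be a plain disc containing it. Put $\Pi=(\s_2-1)(\s_4-1)$ and $g_0=\s_2(\s_1\s_2)^3$. The subspace $(\s_4-1)V_D$ is stable under $\s_1,\s_2$ and killed by $E_1,E_2$. So it lies in the Hecke part of $V_D$ for the first three points. That part involves only the trivial representation and the $2$-dimensional one, on which $(\s_1\s_2)^3=Q^3$. Hence $g_0\Pi=-Q^4\Pi$ on $V_D$.

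By \eqref{power} and lemma \ref{disj}, $\s_2^k\s_4^k=\s_2^k+\s_4^k-1+b_k^2\Pi$. Let $a,b$ be braids on the six points. Since plain values lie in $S\cup\{0\}$, so do
$$b_k^2\,\theta(a\Pi b)+\theta(a\s_2^kb)+\theta(a\s_4^kb)\quad\text{and}\quad-Q^4b_k^2\,\theta(a\Pi b)+\theta(ag_0\s_2^kb)+\theta(ag_0\s_4^kb).$$
For even $k\neq0$ put $s_k=k^2(Q^k+Q^{-k}+T^k+T^{-k})$. By \eqref{power}, the four values on the right are $O(s_k)$. Therefore $b_k^2\,\theta(a\Pi b)=O(s_k)$.

The arcs $\s_2\gamma_3$ and $\s_4\gamma_3$ are disjoint, so lemma \ref{A2} gives
\begin{align*}
\phi_3((\s_2^{-1}-1)(\s_4-1)x_3)&=(T-1)(T+Q)-(Q-1)(Q+T^2/Q)\\
&=(T-Q)(T+Q^2)/Q.
\end{align*}
Thus $E_3\s_2^{-1}\Pi E_3$ is $E_3$ times a unit of $\OO$. Now $E_3$ is conjugate to $E_5$, and $\theta(E_5)$ is a unit. So some $\Lambda_0$-combination of the $\theta(a\Pi b)$ is a unit of $\OO$. It follows that $b_k^2=O(s_k)$. As $Q-1$ is a unit, we get $Q^{2k}=O(s_k)$ for all even $k\neq0$.

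Suppose that $\|Q^2\|^7>\|T\|^8$ at some $\chi$. Then $\|Q^2\|>1$ and $\Theta\leq6\|Q^2\|$. Taking $k=\pm8j$ gives $\|Q^2\|^j\leq256j^2(6\|Q^2\|)^d$ for all $j\geq1$, which is absurd. This proves the first inequality.

If $\chi(T)=1$, this inequality forces $\chi(Q^2)=1$. Then $\chi$ extends to a morphism $\OO\to\R$ which kills the unit $T-Q^2$. So $\chi(T)\neq1$ for all $\chi$, and we conclude by compactness.
\end{proof}

\begin{lemma}\label{conseq}
\begin{enumerate}
\item If $a\neq0$ and $2|b|\leq3|a|$, then $T^aQ^b-1$ is a unit of $\OO$.
\item Let $\epsilon_k=k(Q^k+Q^{-k})/(T^k+T^{-k})$ for even $k>0$. For every $d$, we have $\epsilon_k\preceq\Theta^{-d}$ when $k$ is large.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $s=T^{2a}Q^{2b}$ we have $\|s\|^7\geq\|T\|^2$ at every character. By theorem \ref{KD}, $(s-1)^2/s=s+s^{-1}-2$ lies in $\varepsilon'+S$ for some rational $\varepsilon'>0$. So $s-1$ is a unit, and so is its divisor $T^aQ^b-1$.

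(2) At every character, $\epsilon_k^7\leq(2k)^7\|T\|^{-3k}$ and $\Theta\leq6\|T\|^2$. Since $\|T\|\geq1+\varepsilon$, the numbers $\chi(\Theta^d\epsilon_k)$ tend to $0$ uniformly in $\chi$.
\end{proof}

In particular $T-1$ and $T+Q$ are units of $\OO$.

\subsection{The change of sign}

So far, only plain values have been used in the estimates. We now take the junction on the pole and the points $1,2$, and write $\s=\s_1$. All values lie in the ring $\OO[Z]$, which is generated over $\OO$ by $1,\dots,Z^{\ell-1}$ and contains $Z^{-1}$.

Let $\overline\CC$ be the set of $x\in\OO[Z]$ with the following property: for every $d$, there are $e_i\preceq\Theta^{-d}$ such that $x+\sum_{i<\ell}e_iZ^i\in\CC$. This set is stable under sums, under multiplication by $S\cap\OO$, and under limits in the same sense.

Define $\psi:L\to\OO[Z]$ by $\psi=T\phi_2/((T-1)(T+Q))$. Then $\psi(x_1)$ is a unit of $\OO$, and $\psi\circ\tau=\psi$. For $g\in\langle\tau,\s\rangle$, lemma \ref{A2} gives $\theta(gE_1)=T\phi_2(gx_1)$. By \eqref{power} and lemma \ref{conseq} (2), as $k$ tends to infinity through even values,
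$$\frac{\theta(g\s^k)+\theta(g\s^{-k})}{T^k+T^{-k}}\longrightarrow\psi(gx_1).$$
Hence
\begin{equation}\label{pure}
\psi(gx_1)\in\overline\CC\qquad\text{for all }g\in\langle\tau,\s\rangle.
\end{equation}

Let $\rho=\tau$ if $\ell=1$, and $\rho=\tau\s\tau^{-1}$ if $\ell\geq2$. By (M1) in the first case and lemma \ref{dihedral} in the second,
$$(\rho-1)(\rho+Q)x_1=0.$$
Therefore the vector $v=(\rho^2-1)x_1=(1-Q)(\rho-1)x_1$ satisfies
\begin{equation}\label{sign}
\rho^2x_1=x_1+v,\qquad Q^2\rho^{-2}x_1=Q^2x_1-v.
\end{equation}

\begin{lemma}\label{mu} The element $\mu=\psi((\s-T)v)$ is a unit of $\OO[Z]$.
\end{lemma}
\begin{proof}
We have $\mu=(1-Q)\psi((\s-T)\rho x_1)$. If $\ell=1$, then $Z=TQ$ and $\s\tau x_1=Q\tau^{-1}x_1$. So $\psi((\s-T)\rho x_1)=(Q-T)\psi(x_1)$, which is a unit.

Let $\ell\geq2$. From $\s\rho=z\tau^{-2}$ we get $\psi(\s\rho x_1)=Z\psi(x_1)$. Since $E_1\tau^{-1}x_1=0$ and $\s^{-1}\tau^{-1}=z^{-1}\tau\s$, equation \eqref{skein} gives
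$$\psi(\rho x_1)=\psi(\s\tau^{-1}x_1)=(1-Q+QT/Z)\psi(x_1).$$
Hence $\psi((\s-T)\rho x_1)=Z^{-1}(Z-T)(Z+QT)\psi(x_1)$. By lemma \ref{dihedral}, $Z-T$ divides $T^{\ell-1}-\kappa Q^{\ell-1}$, and $Z+QT$ divides $Q^2T^{2\ell-2}-\kappa^2$. These are units by lemma \ref{conseq} (1), except for the first one when $\ell=2$ and $\kappa=Q$. In that case it is $T-Q^2$, a unit by lemma \ref{units}.
\end{proof}

\begin{lemma}\label{dense} We have $\overline\CC=\OO[Z]$.
\end{lemma}
\begin{proof}
Let $a\preceq s$ with $s\in S\cap\OO$, and put $a^\pm=(s\pm a)/2$. Combining the two vectors of \eqref{sign} with coefficients $a^+$ and $a^-$, we deduce from \eqref{pure} that, for all integers $i$ and $j$,
$$aZ^i\psi(\s^jv)+(a^++Q^2a^-)Z^iT^j\psi(x_1)\in\overline\CC.$$
Since $E_1(\s-T)=0$, equation \eqref{power} gives
$$\s-T=\s^k(1+b_{-k}(\s-1))(\s-T).$$
For even $k\neq0$, this expresses $\s-T$ as a combination of $\s^k,\s^{k+1},\s^{k+2}$ with coefficients $O(|k|(Q^k+Q^{-k}))$. So for fixed $a\in\OO$ and $i$, the set $\overline\CC$ contains an element of the form
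$$aZ^i\mu+T^kZ^i\,O(|k|(Q^k+Q^{-k})).$$
Average the elements obtained for $k>0$ and for $-k$, with respective weights $T^{-k}/(T^k+T^{-k})$ and $T^k/(T^k+T^{-k})$. The result is $aZ^i\mu+Z^iO(\epsilon_k)$. Letting $k$ grow, we find $aZ^i\mu\in\overline\CC$. We conclude by lemma \ref{mu}.
\end{proof}

\begin{proof}[Proof of proposition \ref{cone}]
By lemma \ref{dense}, for $0\leq i<\ell$ there are elements $y_i^\pm=\pm Z^i+\sum_je_{ij}^\pm Z^j$ of $\CC$, with $e_{ij}^\pm\in A$ as small as we wish at all characters. By theorem \ref{KD}, the determinant of $1+(e_{ij}^+)$ lies in $\frac12+S$, so this matrix is invertible over $A$. Thus $\sum y_i^-=-\sum a_iy_i^+$, with $a_i\in A$ close to $1$ at all characters. By theorem \ref{KD} again, $a_i\in S$. Hence each $-y_i^+$ lies in $\CC$. Since $\OO\subset S-S$, the set $\CC$ contains $\sum\OO y_i^+=\OO[Z]$. In particular it contains the opposite of every value.
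\end{proof}

\section{Elements of the kernel}

We now prove theorems \ref{th1} and \ref{th2}. Say that a finite family \emph{generates positively} if its combinations with coefficients in $S_0\cup\{0\}$ fill $\EE$. Apply proposition \ref{cone} to a finite generating set of the $\FF$-module $\EE$ and to its opposite. This gives nonzero values $\theta_1,\dots,\theta_r$ which generate positively.

We build a ladder with $r$ rungs. At the bottom of the middle strip we put a disc containing the pole and sufficiently many marked points. We let $G_i$ be the union of this disc with a thin band which runs up between the $a_j$ and the $b_j$, and ends at $b_i$. Then $k_i=k_1+2(i-1)$. By \eqref{values} and lemma \ref{junction} (1), we can choose $g_i$ with $\theta(g_i)=Q^{-4(i-1)}\theta_i$. In proposition \ref{ladder} we then have $M_{ii}=c'\theta_i$, where $c'=cQ^{2k_1}$ is a unit of $\EE$.

We choose $\lambda_1,\dots,\lambda_r\in S_0$ inductively so that, with
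$$y_j=\frac1{c'}\sum_{i\leq j}\lambda_iM_{ij}=\lambda_j\theta_j+\eta_j,$$
the family $(y_1,\dots,y_j,\theta_{j+1},\dots,\theta_r)$ generates positively. Assume this holds for $j-1$. The element $\eta_j\in\EE$ depends only on $\lambda_1,\dots,\lambda_{j-1}$. So we can write $-\eta_j=s\theta_j+\zeta$, where $s\in S_0\cup\{0\}$ and $\zeta$ is a combination of the other members of the family with coefficients in $S_0\cup\{0\}$. With $\lambda_j=1+s$ we get $\theta_j=y_j+\zeta$, which proves the assertion for $j$.

In the end, $-\sum y_j$ is a combination of the $y_j$ with coefficients in $S_0\cup\{0\}$. So $\sum\lambda_j'y_j=0$ for some $\lambda_j'\in S_0$. By lemma \ref{weights}, we can choose the ports so that $(\nu(u_i))$ is a nonzero multiple of $(\lambda_i)$ and $(\nu(u_j'))$ is a nonzero multiple of $(\lambda_j')$. Proposition \ref{ladder} gives
$$\phi_{\alpha'}(\Phi x_\alpha)=0.$$
By proposition \ref{criterion}, the commutator $\Gamma$ of $\Phi u\Phi^{-1}$ and $u'$ acts trivially on $V$. If $p=\ell$, there is a second component, spanned by the diagonal reflections. A plain braid group acts on it through trivial and Burau constituents, so $u'$ acts trivially on it, and so does $\Gamma$. The braids $u,u'$ lie in the normal subgroup $\pi_1(X^*)$ of $\hat B$. Hence $\Gamma$ defines an element of $P$ in the kernel of $R$. By our choice of $m$, it lies in the kernel for every $m$.

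It remains to see that this element is nontrivial. In the ports of the rungs $2,\dots,r$, forget all the marked points except the terminals. On pure braids, this is induced by a coordinate projection from $X$ to the space $X$ of a group of smaller rank in the same series. It kills $u_i$ and $u_i'$ for $i\geq2$. So it maps $\Gamma$ to the corresponding commutator for a ladder $\Phi_1$ with
$$\phi_{\alpha'}(\Phi_1x_\alpha)=\nu(u_1)\nu(u_1')\,c'\theta_1\neq0.$$
By proposition \ref{criterion}, that commutator acts nontrivially in the representation of smaller rank. So $\Gamma\neq1$ in $P$.

The construction uses a finite number $n_0$ of marked points, depending on $\ell$ and $p$. It works for every $n\geq n_0$, by placing the additional points far away. This completes the proof of both theorems.

\begin{remark}
In the excluded case $(\ell,p)=(1,2)$, which is type $D_n$, lemma \ref{dihedral} gives $Z=T$. The factor $Z-T$ in lemma \ref{mu} then vanishes, in agreement with the faithfulness of $R$ in that type. For $G(e,e,n)$ with $e$ odd, any two reflections of $G(e,e,2)$ are conjugate under a reflection. Then $\phi_1(\tau^{\pm1}x_1)\neq0$, so the relation \eqref{sign} is not available.
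\end{remark}

\end{document}
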